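\documentclass[leqno,twoside]{amsart}
\usepackage{latexsym,amsmath,amssymb,esint}

\title[Sobolev isometric immersions in arbitrary co-dimension]{H\"older regularity and developability of Sobolev isometric immersions in arbitrary co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
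\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
For $1\le k<n$, we show that every $W^{2,k+1}$ isometric immersion of a flat $n$-dimensional domain into $\R^{n+k}$ is developable and of class $C^{1,1/(k+1)}_\loc$, with an interior estimate. For $k\ge2$ only $C^1$ regularity and developability were known, under the hypothesis $W^{2,\min\{2k,n\}}$. In co-dimension one we show, in every dimension, that it is enough for the gradient to lie in the Besov space $b^{2/3}_{3,\infty}$. The exponent $k+1$ is optimal for $k=1,2$, and it is optimal for all $k$ when the bound on the co-dimension is replaced by a bound on the rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $C^2$ isometric immersion of a planar domain into $\R^3$ is ruled by segments along which its tangent plane does not turn \cite{HN}. Flat $n$-dimensional domains in $\R^{n+k}$ behave similarly as long as $k<n$, with rulings of dimension $n-k$; see \cite{VWKG}. By the theorems of Nash \cite{Nash} and Kuiper \cite{Kuiper}, none of this survives in the class $C^1$. Between these two regimes lie the Sobolev classes, which are the natural ones for thin elastic sheets. Building on work of Kirchheim \cite{Kir}, Pakzad \cite{Pak} proved that flat $W^{2,2}$ surfaces in $\R^3$ are $C^1$ and developable, and Liu and Pakzad extended this to hypersurfaces.

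Throughout, $\Omega\subset\R^n$ is open and $n\ge2$. An \emph{isometric immersion} is a locally Lipschitz map $u:\Omega\to\R^N$ with $(\nabla u)^T\nabla u={\rm I}$ a.e.

\begin{theorem}[Liu--Pakzad \cite{LP}]\label{t:LP}
On a bounded Lipschitz domain, the gradient of an isometric immersion $u\in W^{2,2}(\Omega,\R^{n+1})$ is locally H\"older continuous with exponent $1/2$. Each point $x$ near which $\nabla u$ is not constant lies in exactly one hyperplane $P$ such that $\nabla u$ is constant on the component of $P\cap\Omega$ containing $x$.
\end{theorem}

In higher co-dimension, rulings of different dimensions coexist. The following notion is due to Jerrard and Pakzad \cite{JP}.

\begin{definition}\label{d:dev}
A map $u\in C^1(\Omega,\R^N)$ is \emph{$(n-k)$-developable} if there are open sets $\emptyset=\Omega_{-1}\subset\Omega_0\subset\dots\subset\Omega_k=\Omega$ with the following property. Each $x\in\Omega_j\setminus\Omega_{j-1}$ lies in an affine subspace $P$ of dimension $n-j$ such that $\nabla u$ is constant on the component of $P\cap\Omega_j$ containing $x$.
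\end{definition}

\begin{theorem}[Jerrard--Pakzad \cite{JP}]\label{t:JP}
If $1\le k<n$ and $p\ge\min\{2k,n\}$, then every isometric immersion $u\in W^{2,p}_\loc(\Omega,\R^{n+k})$ is of class $C^1$ and $(n-k)$-developable.
\end{theorem}

To our knowledge this is the best available result for $k\ge2$. It gives no modulus of continuity for $\nabla u$. Jerrard and Pakzad obtained a weak form of developability already for $p=k+1$, but they also showed, for $k=2,4,8$, that this weak form alone does not imply continuity when $p<2k$. They suggested that $p=k+1$ should nevertheless suffice for gradients. Our first main result confirms this for isometric immersions, and it extends the H\"older regularity of Theorem \ref{t:LP} to every co-dimension $k<n$.

By a \emph{$j$-disk} we mean a closed ball in a $j$-dimensional affine subspace. We put
$$\kappa=\frac1{(k+1)\sqrt{n-k}}.$$

\begin{theorem}\label{t:main}
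Let $1\le k<n$ and $k+1\le p<\infty$, and let $u\in W^{2,p}_\loc(\Omega,\R^{n+k})$ be an isometric immersion. Then:
\begin{enumerate}
\item $u\in C^{1,1-k/p}_\loc(\Omega,\R^{n+k})$. If $B_{2R}(x_0)\subset\Omega$ and $x,y\in B_R(x_0)$, then
\begin{equation}\label{e:est}
|\nabla u(x)-\nabla u(y)|\le C(n,p)\,R^{-\frac{n-k}p}\,\|\nabla^2u\|_{L^p(B_{2R}(x_0))}\,|x-y|^{1-\frac kp}.
\end{equation}
\item If $B_R(x)\subset\Omega$, then $\nabla u$ is constant on an $(n-k)$-disk with center $x$ and radius $\kappa R$.
\item $u$ is $(n-k)$-developable.
\end{enumerate}
\end{theorem}

The hypothesis is weaker than that of Theorem \ref{t:JP} whenever $2\le k\le n-2$, and the H\"older exponent in (1) is that of Morrey's inequality in dimension $k$. One consequence is a Sobolev version of Hartman's cylinder theorem \cite{Ha}.

\begin{corollary}\label{c:cyl}
Let $1\le k<n$. Up to rigid motions of the domain and the target, every isometric immersion $u\in W^{2,k+1}_\loc(\R^n,\R^{n+k})$ is the product of an isometric immersion $\R^k\to\R^{2k}$ with the identity of $\R^{n-k}$.
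\end{corollary}

The co-dimension enters the proof only through the size of
$$\ker\nabla^2u(x)=\Big\{h\in\R^n:\ \sum_jh_j\,\partial_j\nabla u(x)=0\Big\}.$$
We will deduce Theorem \ref{t:main} from the next statement, which is sharp for every $k$.

\begin{theorem}\label{t:rank}
Let $1\le k<n\le N$, and let $u\in W^{2,1}_\loc(\Omega,\R^N)$ be an isometric immersion with $\dim\ker\nabla^2u\ge n-k$ a.e. Assume that
\begin{equation}\label{e:weak}
\lim_{\lambda\to\infty}\lambda^{k+1}\big|\{x\in K:|\nabla^2u(x)|>\lambda\}\big|=0
\end{equation}
for every compact $K\subset\Omega$. Then $u\in C^{1,1/(k+1)}_\loc$, and conclusions {\rm(2)} and {\rm(3)} of Theorem \ref{t:main} hold. For $k+1\le p<\infty$, estimate \eqref{e:est} holds with the weak $L^p$ norm of $\nabla^2u$ and a constant $C(n,N,p)$.
\end{theorem}

In co-dimension one, two derivatives are not needed. For $n=2$, De Lellis and Pakzad \cite{DP} proved developability in the little H\"older class $c^{1,2/3}$. Li, Pakzad and Schikorra \cite{LPS} proved it in $W^{1+s,2/s}$ for $2/3\le s<1$, and they conjectured \cite[Section 2.2]{LPS} that $\nabla u\in b^{2/3}_{3,\infty}$ is enough. Curved surfaces of comparable regularity are studied in \cite{CDS,NN}. Our second main result proves the conjecture of \cite{LPS} for isometric immersions, and does so in all dimensions.

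\begin{theorem}\label{t:besov}
Let $u:\Omega\to\R^{n+1}$ be an isometric immersion such that
\begin{equation}\label{e:besov}
\lim_{h\to0}\frac1{|h|^2}\int_K|\nabla u(x+h)-\nabla u(x)|^3\,dx=0
\end{equation}
for every compact $K\subset\Omega$. Then $u\in C^{1,1/3}_\loc$, and the second conclusion of Theorem \ref{t:LP} holds.

If in addition $\|\nabla u(\cdot+h)-\nabla u\|_{L^p(K)}=O(|h|^s)$ for every compact $K$, where $2\le p<\infty$ and $1/p<s\le1$, then $u\in C^{1,s-1/p}_\loc$.
\end{theorem}

Since $\nabla u$ is bounded, \eqref{e:besov} holds in $W^{2,2}$, in $W^{1+s,2/s}$ for $2/3\le s<1$, and in $c^{1,2/3}$. The choice $s=1$, $p=2$ recovers Theorem \ref{t:LP}.

\begin{remark}\label{r:sharp}
Neither \eqref{e:weak} nor \eqref{e:besov} can be relaxed by asking only that the quantity under the limit stay bounded. For $k=1,2$, neither the exponent $k+1$ nor the exponent $1-k/p$ in Theorem \ref{t:main} can be improved, and the same is true in Theorem \ref{t:rank} for every $k$. The examples are in Section \ref{s:ex}.

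For $k\ge3$ and co-dimension exactly $k$, we know that $C^1$ regularity fails for $p<k$, but we do not decide the range $k\le p<k+1$. Also, the conjecture of \cite{JP} for \emph{scalar} functions with Hessian of rank at most $k$ is not settled here, because our proof uses the isometry constraint in an essential way.
\end{remark}

The proofs rest on the defect
$$E(x,y)=|x-y|^2-|u(x)-u(y)|^2,$$
which is nonnegative on convex sets. The Hessian of $|y|^2-|u(y)|^2$ equals $-2u\cdot\nabla^2u$, so it degenerates along $\ker\nabla^2u$. By a minimum principle, the lifted map $y\mapsto(y,u(y),|y|^2-|u(y)|^2)$ therefore has the convex hull property on $(k+1)$-disks. Since $E(x,\cdot)$ is an affine function of this lift, we obtain disks of a definite size on which $u$ preserves distances. Next, a three-point inequality for $E$ carries affine approximations of $u$ from any point of such a disk to its center. We may thus work at a point of the disk where $\nabla u$ oscillates little, and this is why only $k$ dimensions count in \eqref{e:est}. At no stage do we compare the directions of different rulings.

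Several ingredients come from earlier work. The sets on which a $1$-Lipschitz map is an isometry, and the defect $E$, were studied by Ciosmak \cite{Cio}. Lemma \ref{l:rigid}(b) is a version of the lemma on crossing segments in \cite[Section 3.2]{LP}. Moving regularity along segments is familiar from the theory of convex envelopes \cite{KK}. The minimum principle in Lemma \ref{l:min} is a variant of that of Alexandrov and Bony \cite{Bony}. In Section \ref{s:besov} we use the commutator estimate of \cite{CET,CDS} and, as in \cite{Kir,LeP,DP}, the degree of a gradient map.

Section \ref{s:prelim} collects the properties of the defect. Theorems \ref{t:main} and \ref{t:rank} are proved in Section \ref{s:dev}, and Theorem \ref{t:besov} in Section \ref{s:besov}. Section \ref{s:ex} contains the examples. The proof of Lemma \ref{l:min} is given in the Appendix.

\section{Preliminaries}\label{s:prelim}

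Let $u:\Omega\to\R^N$ be an isometric immersion. It is $1$-Lipschitz on every convex set $B\subset\Omega$, so $E\ge0$ on $B\times B$. We call a convex set $S\subset\Omega$ \emph{rigid} if $E=0$ on $S\times S$. For a disk $D$, we write $\partial D$ for its relative boundary.

\begin{lemma}\label{l:var}
Let $B\subset\Omega$ be convex, let $z=\sum\lambda_iz_i$ be a convex combination of points of $B$, and put $\bar u=\sum\lambda_iu(z_i)$. For all $y\in B$,
\begin{equation}\label{e:var}
\sum_i\lambda_iE(y,z_i)=|y-z|^2-|u(y)-\bar u|^2+\frac12\sum_{i,j}\lambda_i\lambda_jE(z_i,z_j).
\end{equation}
In particular,
\begin{equation}\label{e:mid}
|u(z)-\bar u|^2\le\frac12\sum_{i,j}\lambda_i\lambda_jE(z_i,z_j).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum\lambda_i|y-z_i|^2=|y-z|^2+\frac12\sum\lambda_i\lambda_j|z_i-z_j|^2$. Subtracting the same identity for the points $u(y)$, $u(z_i)$ gives \eqref{e:var}. For \eqref{e:mid}, take $y=z$ and use $E\ge0$.
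\end{proof}

This is the computation behind Kirszbraun's extension theorem.

\begin{lemma}\label{l:rigid}
Let $B\subset\Omega$ be convex.

{\rm(a)} If $S\subset B$ and $E=0$ on $S\times S$, then $\conv S$ is rigid. The map $u$ and the functions $E(y,\cdot)$, $y\in B$, are affine on $\conv S$.

{\rm(b)} If $S_1,\dots,S_m\subset B$ are rigid and all contain a point $x$ in their relative interiors, then the convex hull of their union is rigid.
\end{lemma}

\begin{proof}
(a) For a convex combination $z=\sum\lambda_iz_i$ of points of $S$, \eqref{e:mid} gives $u(z)=\sum\lambda_iu(z_i)$. Then \eqref{e:var} gives $E(y,z)=\sum\lambda_iE(y,z_i)$. Using this in each variable, we find $E=0$ on $\conv S\times\conv S$.

(b) For $y\in S_i$, the function $E(y,\cdot)$ is affine and nonnegative on $S_j$, and it vanishes at $x$. Hence it vanishes on $S_j$, and (a) applies.
\end{proof}

The next lemma is the source of all the regularity in this paper.

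\begin{lemma}\label{l:transport}
Let $B\subset\Omega$ be open and convex, let $[x-2v,x+2v]\subset B$ be rigid, and put $z=x+v$. For every $N\times n$ matrix $U$ and a.e.\ $h$ with $z+h\in B$,
\begin{equation}\label{e:transport}
\Big|u\Big(x+\frac h2\Big)-u(x)-U\frac h2\Big|^2\le\int_0^1\big|(\nabla u(z+th)-U)h\big|^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Put $z'=x-v$. The function $E(z+h,\cdot)$ is affine and nonnegative on the segment, and $z=\frac13z'+\frac23(x+2v)$. Therefore
$$E(z+h,z')\le3E(z+h,z).$$
The point $x+h/2$ is the midpoint of $z'$ and $z+h$, and $u(x)=\frac12(u(z')+u(z))$. So \eqref{e:mid} gives
$$\Big|u\Big(x+\frac h2\Big)-u(x)-\frac{u(z+h)-u(z)}2\Big|^2\le\frac14E(z+h,z')\le\frac34E(z+h,z).$$
By the triangle and Cauchy--Schwarz inequalities, the left side of \eqref{e:transport} is at most
\begin{equation}\label{e:sum}
E(z+h,z)+|u(z+h)-u(z)-Uh|^2.
\end{equation}
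By Fubini's theorem, for a.e.\ $h$ the map $u$ is differentiable at $z+th$, with isometric differential, for a.e.\ $t\in(0,1)$. For such $h$, the vector $w(t)=\nabla u(z+th)h$ has length $|h|$ and mean value $\bar w=u(z+h)-u(z)$. Hence
$$\int_0^1|w(t)-Uh|^2\,dt=|h|^2-|\bar w|^2+|\bar w-Uh|^2,$$
which is \eqref{e:sum}.
\end{proof}

For $B_r(x)\subset\Omega$, let $(\nabla u)_{x,r}$ be the mean of $\nabla u$ over $B_r(x)$, and put
$$\omega(x,r)=\Big(\fint_{B_r(x)}|\nabla u-(\nabla u)_{x,r}|^2\Big)^{1/2}\le\sqrt n .$$
We write $\|H\|_{L^{p,\infty}}=\sup_{\lambda>0}\lambda|\{|H|>\lambda\}|^{1/p}$. For $q<p$ and measurable $T$ we have the elementary inequality
\begin{equation}\label{e:kolm}
\int_T|H|^q\le C(p,q)\,\|H\|_{L^{p,\infty}(T)}^q\,|T|^{1-q/p}.
\end{equation}

Finally we recall a consequence of the Gauss equations and of Cartan's lemma on flat bilinear forms.

\begin{proposition}[{\cite[Proposition 2.1]{JP}}]\label{p:cartan}
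If $1\le k<n$ and $u\in W^{2,2}_\loc(\Omega,\R^{n+k})$ is an isometric immersion, then $\dim\ker\nabla^2u\ge n-k$ a.e.
\end{proposition}

\section{Developability and regularity}\label{s:dev}

\begin{definition}\label{d:hull}
An isometric immersion $u:\Omega\to\R^N$ has the \emph{$k$-hull property} if $\min_Df=\min_{\partial D}f$ for every $(k+1)$-disk $D\subset\Omega$ and every function of the form
\begin{equation}\label{e:f}
f(y)=a\big(|y|^2-|u(y)|^2\big)+\xi\cdot u(y)+\xi'\cdot y,
\end{equation}
where $a\in\R$, $\xi\in\R^N$ and $\xi'\in\R^n$.
\end{definition}

All our theorems are derived from the following proposition, in which no second derivatives appear.

\begin{proposition}\label{p:main}
Let $1\le k<n$, and let $u:\Omega\to\R^N$ be an isometric immersion with the $k$-hull property.
\begin{enumerate}
\item If $B_R(x)\subset\Omega$, then $x$ is the center of a rigid $(n-k)$-disk of radius $\kappa R$.
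\item Let $B_{2R}(x_0)\subset\Omega$, $0<r_0\le R/2$, $p<\infty$ and $0<k/p<s\le1$. Suppose that
\begin{equation}\label{e:M}
\int_T\omega(y,r)\,dy\le Mr^s|T|^{1-1/p}
\end{equation}
for all $r\le r_0$ and all measurable $T\subset B_{3R/2}(x_0)$. Then $u\in C^1(B_R(x_0))$, and
$$|\nabla u(x)-\nabla u(y)|\le C(n,N,p,s)\,MR^{-\frac{n-k}p}|x-y|^{s-\frac kp}$$
for all $x,y\in B_R(x_0)$ with $|x-y|\le4r_0$.
\item If $u\in C^1(\Omega)$, then $\nabla u$ is constant on every rigid set, and $u$ is $(n-k)$-developable.
\end{enumerate}
\end{proposition}

We first deduce the theorems. The hull property will come from the next lemma, which is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:min}
Let $m\ge2$ and $m/2<q<m$, and let $D\subset\R^m$ be a closed ball. Let $f$ be Lipschitz on $D$ and of class $W^{2,q}$ in its interior. Suppose that $\det\nabla^2f=0$ a.e.\ and
$$\liminf_{\lambda\to\infty}\lambda^{m-q}\int_{\{|\nabla^2f|>\lambda\}}|\nabla^2f|^q=0.$$
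Then $\min_Df=\min_{\partial D}f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:rank}]
\textbf{Step 1.} We check the $k$-hull property. Put $m=k+1$, $q=m-\frac12$ and $H=|\nabla^2u|$. Let $D\subset\Omega$ be an $m$-disk parallel to a linear subspace $L$, let $K\subset\Omega$ be a compact neighborhood of $D$, and put $\mu(\lambda)=|K\cap\{H>\lambda\}|$. By \eqref{e:weak}, $u\in W^{2,q}_\loc$, and as $\lambda\to\infty$,
\begin{equation}\label{e:tail}
\lambda^{m-q}\int_{K\cap\{H>\lambda\}}H^q=\lambda^m\mu(\lambda)+q\lambda^{m-q}\int_\lambda^\infty t^{q-1}\mu(t)\,dt\to0.
\end{equation}
Let $f$ be as in \eqref{e:f}. Because $\partial_iu\cdot\partial_ju=\delta_{ij}$, we have
$$\partial_{ij}f=(\xi-2au)\cdot\partial_{ij}u\quad\text{a.e.}$$
Thus $|\nabla^2f|\le CH$ on $K$, and $\ker\nabla^2f\supset\ker\nabla^2u$. Since $m+(n-k)>n$, the subspace $L$ meets $\ker\nabla^2u(x)$ nontrivially for a.e.\ $x$. The restriction of $\nabla^2f(x)$ to $L$ is therefore singular.

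By Fubini's theorem and Fatou's lemma applied to \eqref{e:tail}, the restriction of $f$ to $D+h$ satisfies the hypotheses of Lemma \ref{l:min} for a.e.\ small $h\in L^\perp$. (If $m=n$, we take $h=0$.) Letting $h\to0$, we get $\min_Df=\min_{\partial D}f$.

\textbf{Step 2.} We check \eqref{e:M} with $s=1$, $r_0=R/2$ and $p\ge k+1$. Put $q_0=2n/(n+2)$, so that $1\le q_0<2\le p$. The Sobolev--Poincar\'e inequality gives $\omega(y,r)\le Cr(\fint_{B_r(y)}H^{q_0})^{1/q_0}$. By H\"older's inequality and \eqref{e:kolm},
\begin{align*}
\int_T\omega(y,r)\,dy&\le Cr|T|^{1-1/q_0}\Big(\fint_{B_r(0)}\int_{T+h}H^{q_0}\,dy\,dh\Big)^{1/q_0}\\
&\le Cr\|H\|_{L^{p,\infty}(B_{2R}(x_0))}|T|^{1-1/p}.
\end{align*}
By \eqref{e:weak}, the last norm is finite when $p=k+1$ and $\overline{B_{2R}(x_0)}\subset\Omega$. All the conclusions now follow from Proposition \ref{p:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
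Proposition \ref{p:cartan} gives the bound on the kernel, and $\nabla^2u\in L^{k+1}_\loc$ implies \eqref{e:weak}. So Theorem \ref{t:rank} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cyl}]
Let $R\to\infty$ in Theorem \ref{t:main}(2), with $x=0$. We obtain an $(n-k)$-dimensional subspace $V$ on which $u$ is an affine isometry. After a rigid motion we may regard $\R^n$ as a subspace of $\R^{n+k}$ and assume $u(v)=v$ on $V$. For $y\in\R^n$ and $v\in V$,
$$0\le E(y,v)=|y|^2-|u(y)|^2-2(y-u(y))\cdot v.$$
Hence $y-u(y)\perp V$, and so $v\cdot\partial_vu=|v|^2$. Since $|\partial_vu|=|v|$, it follows that $\partial_vu=v$ for all $v\in V$.
\end{proof}

The rest of this section is the proof of Proposition \ref{p:main}.

\subsection{Rigid disks}
We prove (1). Limits of rigid disks in $\Omega$ are rigid, so we may assume $\overline{B_R(x)}\subset\Omega$.

\textbf{Step 1.} \emph{Every $(k+1)$-dimensional subspace $L$ contains a vector $v$ such that $|v|=R/(k+1)$ and $[x-v,x+v]$ is rigid.}

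Let $D=(x+L)\cap\overline{B_R(x)}$ and $\Psi(y)=(y,u(y),|y|^2-|u(y)|^2)$. The functions \eqref{e:f} are the linear functions of $\Psi$. By the hull property, no hyperplane separates $\Psi(x)$ strictly from the compact convex set $\conv\Psi(\partial D)$. Hence
$$\Psi(x)=\sum_i\lambda_i\Psi(z_i)$$
for finitely many $z_i\in\partial D$ and $\lambda_i>0$ with $\sum\lambda_i=1$. In particular $x=\sum\lambda_iz_i$ and $u(x)=\sum\lambda_iu(z_i)$.

Since $E(x,y)$ is an affine function of $\Psi(y)$, we also have $\sum\lambda_iE(x,z_i)=E(x,x)=0$. Now \eqref{e:var} with $y=x$ gives $E(z_i,z_j)=0$ for all $i,j$. By Lemma \ref{l:rigid}(a), the set $S=\conv\{z_i\}$ is rigid.

By Carath\'eodory's theorem in $x+L$, the point $x$ is a convex combination of at most $k+2$ of the $z_i$. One of them, say $z_0$, has a weight $\mu$ with $1/(k+2)\le\mu<1$. Then
$$x-\frac\mu{1-\mu}(z_0-x)\in S,\qquad\frac\mu{1-\mu}\ge\frac1{k+1}.$$
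So $v=(z_0-x)/(k+1)$ has the required property.

\textbf{Step 2.} The orthogonal complement of fewer than $n-k$ vectors has dimension at least $k+1$. Applying Step 1 repeatedly, we find mutually orthogonal vectors $v_1,\dots,v_{n-k}$ of length $R/(k+1)$ such that each segment $[x-v_i,x+v_i]$ is rigid. By Lemma \ref{l:rigid}(b), the convex hull of these segments is rigid. It contains an $(n-k)$-disk with center $x$ and radius $\kappa R$. \hfill$\Box$

\subsection{Regularity}
We prove (2). Put
$$\alpha=s-\frac kp,\qquad\Lambda=MR^{-\frac{n-k}p},\qquad\sigma=\frac{\kappa R}2.$$
Fix $x\in B_R(x_0)$. By (1), $x$ is the center of a rigid $(n-k)$-disk of radius $2\sigma$. Let $D$ be the concentric disk of radius $\sigma$. We consider radii $0<r\le\kappa r_0$. Since $\kappa\le1/2$, they satisfy $r\le\sigma$ and $2r\le r_0$.

\textbf{Step 1.} \emph{A good point of $D$.} The $r$-neighborhood $T$ of $D$ lies in $B_{3R/2}(x_0)$, and $|T|\le C\sigma^{n-k}r^k$. For $y\in B_r(z)$ we have $\omega(z,r)\le2^{n/2}\omega(y,2r)$. We average this over $y\in B_r(z)$ and then over $z\in D$. Using $\mathcal H^{n-k}(D\cap B_r(y))\le Cr^{n-k}$ and \eqref{e:M}, we get
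$$\fint_D\omega(z,r)\,d\mathcal H^{n-k}(z)\le\frac C{\sigma^{n-k}r^k}\int_T\omega(y,2r)\,dy\le C\Lambda r^\alpha.$$
Since $\alpha>0$, we can sum this inequality over the radii $2^{-j}r$. So there is a point $z\in D$, depending on $r$, with
$$\sum_{j\ge0}\omega(z,2^{-j}r)\le C\Lambda r^\alpha.$$
Put $U_{x,r}=(\nabla u)_{z,r}$. The means of $\nabla u$ over $B_{2^{-j}r}(z)$ and $B_{2^{-j-1}r}(z)$ differ by at most $C\omega(z,2^{-j}r)$. Therefore
\begin{equation}\label{e:good}
\fint_{B_\rho(z)}|\nabla u-U_{x,r}|^2\le C\Lambda^2r^{2\alpha}\qquad\text{for all }0<\rho\le r.
\end{equation}

\textbf{Step 2.} \emph{Transport to the center.} Apply Lemma \ref{l:transport} with $B=B_R(x)$ and $v=z-x$, and average over $|h|<r$. By \eqref{e:good},
\begin{equation}\label{e:camp}
\fint_{B_{r/2}(x)}\big|u(y)-u(x)-U_{x,r}(y-x)\big|^2\,dy\le C\Lambda^2r^{2+2\alpha}.
\end{equation}

\textbf{Step 3.} We conclude by Campanato's argument. Let $x,y\in B_R(x_0)$ with $|x-y|\le r/8$, and let $r/2\le r'\le r$. The affine maps given by \eqref{e:camp} for $(x,r)$ and for $(y,r')$ are both $C\Lambda r^{1+\alpha}$-close to $u$ in quadratic mean on $B_{r/8}(x)$. Hence
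$$|U_{x,r}-U_{y,r'}|\le C\Lambda r^\alpha.$$
Taking $y=x$, we see that $U(x)=\lim_{r\to0}U_{x,r}$ exists and that $|U(x)-U_{x,r}|\le C\Lambda r^\alpha$. Taking $r=r'=8|x-y|$, we get
$$|U(x)-U(y)|\le C\Lambda|x-y|^\alpha\qquad\text{if }|x-y|\le\kappa r_0/8.$$
Subdividing the segment $[x,y]$ extends this to $|x-y|\le4r_0$. By \eqref{e:camp}, $U=\nabla u$ wherever $u$ is differentiable. So the Lipschitz map $u$ has a continuous weak gradient, and (2) follows. \hfill$\Box$

\subsection{Developability}
We prove (3). Assume $u\in C^1(\Omega)$.

\textbf{Step 1.} \emph{A segment in $\Omega$ is rigid if and only if $\nabla u$ is constant on it.}

If $\nabla u$ is constant on the segment, then it is clearly rigid. Conversely, let $[x-2v,x+2v]$ be rigid. In \eqref{e:transport} take $U=\nabla u(x+v)$. The right side is $o(|h|^2)$, so $\nabla u(x)=\nabla u(x+v)$. Thus $\nabla u$ is locally constant in the interior of any rigid segment, and by continuity it is constant on the whole segment. It follows that $\nabla u$ is constant on every rigid set.

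\textbf{Step 2.} Let $V(x)$ be the set of vectors $v$ such that $[x-tv,x+tv]$ is rigid for some $t>0$. By Lemma \ref{l:rigid}(b), $V(x)$ is a linear subspace, and a neighborhood of $x$ in $x+V(x)$ is rigid. By (1), $\dim V(x)\ge n-k$. We claim that
\begin{equation}\label{e:face}
V(z)\subset V(y)\quad\text{if $y$ is an interior point of a rigid segment $[z,z']$.}
\end{equation}
Indeed, let $v\in V(z)$ be so small that $[z-v,z+v]$ is rigid and lies, together with $[z,z']$, in a convex subset of $\Omega$. By Step 1, $u(w)=u(z)+\nabla u(z)(w-z)$ for $w$ in the union of the two segments. So $E$ vanishes on pairs of points of this union, and its convex hull is rigid. The hull contains a segment centered at $y$ and parallel to $v$, which proves \eqref{e:face}.

\textbf{Step 3.} For $0\le j\le k$, let $\Omega_j$ be the interior of $\{x:\dim V(x)\ge n-j\}$. Then $\Omega_k=\Omega$. Suppose that $x\in\Omega_j$ and that $V=V(x)$ has dimension exactly $n-j$. We claim that $\nabla u$ is constant on the component $P$ of $(x+V)\cap\Omega_j$ containing $x$.

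Any two points of $P$ can be joined by a polygon in $P$. So it suffices to show that if $[y,z]\subset P$, $y\ne z$ and $V(y)=V$, then $[y,z]$ is rigid and $V(z)=V$. Let $[y,z_1]$ be the largest rigid subsegment of $[y,z]$ starting at $y$. Since $z-y\in V(y)$, we have $z_1\neq y$, and by Step 1 the segment $[y,z_1]$ can be prolonged rigidly beyond $y$. By \eqref{e:face}, $V(z_1)\subset V$. As $z_1\in\Omega_j$, equality holds. Then $[y,z_1]$ can also be prolonged rigidly beyond $z_1$, which forces $z_1=z$.

\textbf{Step 4.} Let $x\in\Omega_j\setminus\Omega_{j-1}$. There are points $x_m\in\Omega_j$ with $x_m\to x$ and $\dim V(x_m)=n-j$. Passing to a subsequence, we may assume that $V(x_m)$ converges to a subspace $V$. Choose rigid motions $Q_m\to{\rm id}$ with $Q_m(x)=x_m$ and $Q_m(x+V)=x_m+V(x_m)$.

Let $y$ be joined to $x$ by a path in $(x+V)\cap\Omega_j$. For large $m$, the image of this path under $Q_m$ lies in $\Omega_j$. By Step 3, $\nabla u(Q_my)=\nabla u(x_m)$, and in the limit $\nabla u(y)=\nabla u(x)$. So $u$ is $(n-k)$-developable. This completes the proof of Proposition \ref{p:main}. \hfill$\Box$

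\begin{remark}\label{r:unique}
For $k=1$, Definition \ref{d:dev} gives the alternative in Theorem \ref{t:LP}. The hyperplane is unique, because two different ones would give $V(x)=\R^n$, and then $\nabla u$ would be constant near $x$.
\end{remark}

\section{Co-dimension one: Proof of Theorem \ref{t:besov}}\label{s:besov}

By Jensen's inequality, for $p\ge2$ and a.e.\ $x$,
\begin{equation}\label{e:jensen}
\omega(x,r)^p\le\fint_{B_r(0)}|\nabla u(x+h)-\nabla u(x)|^p\,dh.
\end{equation}
So \eqref{e:besov} implies that, for every compact $K\subset\Omega$,
\begin{equation}\label{e:cubic}
\lim_{\e\to0}\e^{-2}\int_K\omega(x,\e)^3\,dx=0.
\end{equation}
By \eqref{e:jensen} and H\"older's inequality, \eqref{e:M} holds locally with $(s,p)=(2/3,3)$. It also holds with any pair $(s,p)$ as in the last sentence of the theorem. In view of Proposition \ref{p:main} and Remark \ref{r:unique}, it remains to show that \eqref{e:cubic} implies the $1$-hull property.

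\subsection{A planar lemma}
We detect an interior minimum by testing the Hessian determinant against a function with a controlled Lipschitz constant.

\begin{lemma}\label{l:planar}
Let $D\subset\R^2$ be a closed disk of radius $R$. Let $f\in C^\infty(D)$ satisfy $|\nabla f|\le\Lambda$ and $\min_{\partial D}f-\min_Df\ge\tau>0$. Then there is a $C$-Lipschitz function $Z:D\times\R^2\to[0,1]$, vanishing on $\partial D\times\R^2$, such that
$$\int_DZ(y,\nabla f(y))\det\nabla^2f(y)\,dy\ge c.$$
The constants $c,C>0$ depend only on $R$, $\Lambda$ and $\tau$.
\end{lemma}

\begin{proof}
We may assume that $D$ is centered at $0$ and that $\min_Df=0$. Put $\delta=\tau/(8R)$, and for $|\eta|\le\delta$ put $f_\eta(y)=f(y)-\eta\cdot y$. Then $\min_Df_\eta\le\tau/8$, and $f_\eta\ge7\tau/8$ on $\partial D$. Define
$$F(y,\eta)=\sup_\gamma\,\min_\gamma f_\eta,$$
where $\gamma$ ranges over the paths in $D$ from $y$ to $\partial D$. The function $F$ is $R$-Lipschitz in $\eta$. It is $(\Lambda+\delta)$-Lipschitz in $y$, as one sees by adding the segment $[y',y]$ to a path starting at $y$. On $\partial D$ we have $F(\cdot,\eta)=f_\eta$.

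Let $\eta$ be a regular value of $\nabla f$, so that $f_\eta$ has finitely many critical points. Let $t\in(\tau/4,3\tau/4)$ be a regular value of $f_\eta$. The level set $\{f_\eta=t\}$ is a nonempty finite union of disjoint smooth Jordan curves in the interior of $D$. The outermost ones bound disjoint closed topological disks $\Delta_1,\dots,\Delta_l$, with $l\ge1$.

The set $D\setminus\bigcup\Delta_i$ is path connected, contains $\partial D$ and misses the level set. Hence $f_\eta>t$ there, and so $F(\cdot,\eta)>t$ there. On the other hand, every path from $\Delta_i$ to $\partial D$ meets $\partial\Delta_i$. Therefore
$$\{y:F(y,\eta)\le t\}=\Delta_1\cup\dots\cup\Delta_l.$$
Along $\partial\Delta_i$, the field $\nabla f_\eta$ is nonzero and normal to the curve, so its winding number is $1$. Consequently
\begin{equation}\label{e:deg}
\sum_{\nabla f(y)=\eta,\ F(y,\eta)\le t}\sgn\det\nabla^2f(y)=l\ge1.
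\end{equation}

Let $\chi$ equal $1$ on $(-\infty,\tau/4]$, equal $0$ on $[3\tau/4,\infty)$, and be affine in between. Averaging \eqref{e:deg} over $t$ gives
$$\sum_{\nabla f(y)=\eta}\chi(F(y,\eta))\sgn\det\nabla^2f(y)\ge1.$$
Put $Z(y,\eta)=(1-|\eta|/\delta)\,\chi(F(y,\eta))$ for $|\eta|\le\delta$, and $Z=0$ otherwise. By Sard's theorem and the area formula, the integral in the statement is at least $\int_{|\eta|\le\delta}(1-|\eta|/\delta)\,d\eta=\pi\delta^2/3$.
\end{proof}

\subsection{The hull property}
Suppose that the $1$-hull property fails. Then there are a $2$-disk $D\subset\Omega$ and a function $f$ as in \eqref{e:f} with
$$2\tau:=\min_{\partial D}f-\min_Df>0.$$
After a rotation, $D$ is parallel to the $(x_1,x_2)$-plane. Fix a compact neighborhood $K\subset\Omega$ of $D$. For small $\e\in(0,1)$, let $u_\e$ be the standard mollification of $u$, and let $f_\e$ be given by \eqref{e:f} with $u_\e$ in place of $u$. We abbreviate $\omega=\omega(x,\e)$. All estimates in Steps 1 and 2 hold pointwise on $K$, with constants independent of $\e$, and we use freely that $\omega\le\sqrt n$.

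\textbf{Step 1.} \emph{The mollified immersion.} Put $g=(\nabla u_\e)^T\nabla u_\e$. Fix $x$, and put $W=\nabla u-(\nabla u)_{x,\e}$. Mollifying the identity $(\nabla u)^T\nabla u={\rm I}$ gives
$$g-{\rm I}=W_\e^TW_\e-(W^TW)_\e.$$
We evaluate this identity and its gradient at $x$. Together with $\nabla^2u_\e=\nabla W_\e$, this yields
$$|\nabla^2u_\e|\le C\omega/\e,\qquad|g-{\rm I}|\le C\omega^2,\qquad|\nabla g|\le C\omega^2/\e.$$
Since $2\,\partial_lu_\e\cdot\partial_{ij}u_\e=\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}$, it follows that
\begin{equation}\label{e:chr}
|\partial_lu_\e\cdot\partial_{ij}u_\e|\le C\omega^2/\e.
\end{equation}

Let $\nn=\partial_1u_\e\times\dots\times\partial_nu_\e$, without normalization, and let $A_{ij}=\nn\cdot\partial_{ij}u_\e$. Then $|\nn|^2=\det g=1+O(\omega^2)$, and $|A|+|\nabla\nn|\le C\omega/\e$. The square matrix $Q=[\partial_1u_\e,\dots,\partial_nu_\e,\nn]$ satisfies $Q^TQ={\rm I}+O(\omega^2)$. The symmetric matrices $QQ^T$ and $Q^TQ$ have the same eigenvalues, so also $QQ^T={\rm I}+O(\omega^2)$. Applying $QQ^T$ to $\partial_{ij}u_\e$ and using \eqref{e:chr}, we obtain
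\begin{equation}\label{e:second}
\partial_{ij}u_\e=A_{ij}\nn+O(\omega^2/\e).
\end{equation}

\textbf{Step 2.} \emph{The Hessian determinant of $f_\e$.} Define
$$X=\big(\partial_1u_\e\cdot\partial_{22}u_\e,\ -\partial_1u_\e\cdot\partial_{12}u_\e\big).$$
By \eqref{e:chr}, $|X|\le C\omega^2/\e$. By \eqref{e:second}, the divergence of $X$ in the variables $(x_1,x_2)$ is
$$\dv X=\partial_{11}u_\e\cdot\partial_{22}u_\e-|\partial_{12}u_\e|^2=A_{11}A_{22}-A_{12}^2+O(\omega^3/\e^2).$$
Put $b=(\xi-2au_\e)\cdot\nn$, so that $|b|\le C$ and $|\nabla b|\le C(1+\omega/\e)$. Then
$$\partial_{ij}f_\e=2a(\delta_{ij}-g_{ij})+(\xi-2au_\e)\cdot\partial_{ij}u_\e=bA_{ij}+O(\omega^2/\e).$$
Write $\nabla'$ for the gradient in $(x_1,x_2)$. We conclude that $|\nabla^2f_\e|\le C\omega/\e$ and
\begin{equation}\label{e:MA}
\det\nabla'^2f_\e=b^2\dv X+O(\omega^3/\e^2).
\end{equation}

\textbf{Step 3.} \emph{Conclusion.} The functions $f_\e$ are uniformly Lipschitz on $K$ and converge uniformly to $f$. So there is $\rho>0$ with the following property. For all small $\e$ and all $h\in\{0\}\times\R^{n-2}$ with $|h|<\rho$, the disk $D+h$ lies in $K$, and Lemma \ref{l:planar} applies to $f_\e$ on $D+h$ with constants independent of $\e$ and $h$.

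Let $Z$ be the function given by the lemma, and put $\zeta(y)=Z(y,\nabla'f_\e(y))$. This Lipschitz function vanishes on $\partial(D+h)$, and $|\nabla'(\zeta b^2)|\le C(1+\omega/\e)$. We multiply \eqref{e:MA} by $\zeta$ and integrate by parts:
$$c\le\int_{D+h}\zeta\det\nabla'^2f_\e\le C\int_{D+h}\Big(\frac{\omega^2}\e+\frac{\omega^3}{\e^2}\Big)\le C\e+\frac C{\e^2}\int_{D+h}\omega^3.$$
In the last step we used $\omega^2/\e\le\e+\omega^3/\e^2$. Averaging over $h$ (there is nothing to average if $n=2$), we find
$$c\le C\e+C\e^{-2}\int_K\omega(x,\e)^3\,dx.$$
For small $\e$ this contradicts \eqref{e:cubic}. Theorem \ref{t:besov} is proved. \hfill$\Box$

\section{Examples}\label{s:ex}

Each example below extends to all larger $n$ by taking its product with an identity map. If $m\ge2$ and $\Phi:\Sph^{m-1}\to\Sph^{N-1}$ is a $C^{1,1}$ isometric immersion, then the cone
$$u(x)=|x|\,\Phi(x/|x|)$$
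is an isometric immersion of $\R^m$. It satisfies $|\nabla^2u|\le C/|x|$ and $x\in\ker\nabla^2u(x)$ a.e. Hence $\nabla^2u\in L^{m,\infty}$, and $u\in W^{2,p}_\loc$ for all $p<m$. The cone is not differentiable at $0$ unless it is linear.

\begin{example}[Co-dimension one]
The cone $u(re^{i\theta})=(\frac r2e^{2i\theta},\frac{\sqrt3}2r)$ from \cite{LP} shows that $p\ge2$ is needed in Theorem \ref{t:main} when $k=1$. It satisfies $|\nabla u(x+h)-\nabla u(x)|\le C\min\{1,|h|/|x|\}$, so the quantity in \eqref{e:besov} is bounded.
\end{example}

\begin{example}[Rank $k$]\label{x:rank}
For $m\ge2$ and $\mu>0$, the map
$$Q_\mu(\theta)=m^{-1/2}\big(e^{i\mu\theta_1},\dots,e^{i\mu\theta_m}\big),\qquad\theta\in\Sph^{m-1},$$
takes values in $\Sph^{2m-1}$ and multiplies lengths by $\mu/\sqrt m$. For $\mu=\sqrt m$, its cone is a nonlinear isometric immersion $\R^m\to\R^{2m}$.

With $m=k+1$, this cone satisfies the kernel hypothesis of Theorem \ref{t:rank}, and the quantity in \eqref{e:weak} is bounded. With $m=k\ge2$, it shows that $C^1$ regularity fails in co-dimension $k$ for $p<k$.
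\end{example}

\begin{example}[Co-dimension two]\label{x:two}
To see that $p\ge3$ is needed when $k=2$, we construct a $C^{1,1}$ isometric immersion $\Sph^2\to\Sph^4$ whose cone is nonlinear. Isometric immersions between these spheres were studied by Ferus and Pinkall \cite{FP}, and we claim no priority for the existence of nontrivial ones.

Use polar coordinates $(\phi,\theta)$ on $\Sph^2$, and put $s=\sin\phi$ and $t=s^2/16$. Let
$$F=s\sqrt{1-4t},\qquad G=s^2/4,\qquad H=\sqrt{\cos^2\phi+3s^2t}>0.$$
Then $F^2+G^2+H^2=1$ and $F^2+4G^2=s^2$. With primes denoting $d/d\phi$,
$$F'^2=\cos^2\phi\,\frac{(1-8t)^2}{1-4t},\qquad G'^2=4t\cos^2\phi,\qquad H'^2=\frac{s^2\cos^2\phi\,(1-6t)^2}{H^2}.$$
Since $H^2\ge\cos^2\phi$ and $t\le1/16$,
$$\Delta:=1-F'^2-G'^2-H'^2\ge\cos^2\phi\,\frac{8t(1-6t)}{1-4t}+12s^2t(1-3t)\ge6t.$$
Moreover, $\Delta$ is a smooth function of $s^2\in[0,1]$ which vanishes at $0$. Hence $\sqrt\Delta/s$ is a smooth positive function of $s^2$. Choose $\alpha(\phi)$ and $\beta(\phi)$ with
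\begin{equation}\label{e:phase}
\alpha'=-\frac{2G\sqrt\Delta}{sF},\qquad\beta'=\frac{F\sqrt\Delta}{sG},
\end{equation}
and put
$$\Phi=\big(Fe^{i(\theta+\alpha)},\,Ge^{i(2\theta+\beta)},\,H\big)\in\Sph^4.$$
We have $|\Phi_\theta|^2=s^2$ and $\Phi_\theta\cdot\Phi_\phi=F^2\alpha'+2G^2\beta'=0$. Also $|\Phi_\phi|^2=1-\Delta+F^2\alpha'^2+G^2\beta'^2=1$. So $\Phi$ is isometric.

The function $\alpha$ is a smooth function of $\cos\phi$, so the first and last components of $\Phi$ are smooth on $\Sph^2$. The middle component is $\frac14(x_1+ix_2)^2e^{i\beta}$, where $|\nabla\beta|\le C/s$ and $|\nabla^2\beta|\le C/s^2$. It is therefore $C^{1,1}$. Finally, the cone over $\Phi$ is nonlinear because $H>0$.
\end{example}

\begin{example}[The H\"older exponent]
Let $0<\gamma<1$. We give isometric immersions of a small ball in $\R^k$ which satisfy $|\nabla^2u|\le C|x|^{\gamma-1}$ and are not $C^{1,\gamma'}$ for any $\gamma'>\gamma$. They belong to $W^{2,p}$ as soon as $\gamma>1-k/p$.

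For $k=1$, take the plane curve with tangent angle $|x|^\gamma$. For $k\ge2$ and small $r$, put $F=r\sqrt{1-4r^{2\gamma}}$ and $G=r^{1+\gamma}$. Then $F^2+4G^2=r^2$, and $\Delta=1-F'^2-G'^2$ is a smooth function of $r^{2\gamma}$ with
$$\Delta=(3+6\gamma-\gamma^2)r^{2\gamma}+O(r^{4\gamma}).$$
With $Q=Q_{2\sqrt k}$ on $\Sph^{k-1}$ as in Example \ref{x:rank}, the map
$$u(r\theta)=\Big(F(r)\theta,\ G(r)Q(\theta),\ \int_0^r\sqrt\Delta\Big)$$
has the required properties. For $k=2$ we can stay in co-dimension two by taking $u(re^{i\theta})=(Fe^{i(\theta+\alpha)},Ge^{i(2\theta+\beta)})$, where $\alpha$ and $\beta$ are given by \eqref{e:phase} with $r$ in place of $s$.
\end{example}

\appendix
\section{Proof of Lemma \ref{l:min}}\label{s:app}

Suppose that $\min_Df<\min_{\partial D}f$. Then there are $\delta,r_0>0$ such that, for $|\eta|\le\delta$, every minimum point of $f(y)-\eta\cdot y$ over $D$ has distance at least $r_0$ from $\partial D$. Let $Y$ be the compact set of all these minimum points. For $A\subset\R^m$, let $S(A)$ be the set of those $\eta$ with $|\eta|\le\delta$ for which some minimum point lies in $A$. Thus $S(Y)=\overline{B_\delta(0)}$.

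Extend $H=|\nabla^2f|$ by zero outside $D$, and put $H(x,r)=(\fint_{B_r(x)}H^q)^{1/q}$. Fix $\lambda$ so large that $H(x,r)<\lambda$ for all $x$ and all $r\ge r_0/10$.

\textbf{Step 1.} We claim that for $x\in Y$ and $r\le r_0$,
\begin{equation}\label{e:diam}
\diam S(B_{r/2}(x))\le Cr\,H(x,r).
\end{equation}
Since $q>m/2$, the Sobolev and Poincar\'e inequalities give an affine function $\ell$ with $|f-\ell|\le Cr^2H(x,r)$ on $B_r(x)$. Suppose that $f(y)-\eta\cdot y$ is minimal at $z\in B_{r/2}(x)$. For $|h|\le r/2$ we have $\eta\cdot h\le f(z+h)-f(z)$, and hence $(\eta-\nabla\ell)\cdot h\le Cr^2H(x,r)$. Thus $|\eta-\nabla\ell|\le CrH(x,r)$, which proves \eqref{e:diam}.

\textbf{Step 2.} Let $G$ be the closed set of those $x\in Y$ with $H(x,r)\le\lambda$ for all $r>0$. By \eqref{e:diam}, for $x\in G$ the set $S(\{x\})$ consists of a single point $\eta(x)$, and $\eta$ is Lipschitz on $G$. Extend it to a Lipschitz map of $\R^m$.

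We have $\eta(x)=\nabla f(x)$ at every $x\in G$ where $f$ is differentiable, hence a.e.\ on $G$. Two Sobolev maps have the same gradient a.e.\ on the set where they agree. So $\det\nabla\eta=\det\nabla^2f=0$ a.e.\ on $G$, and the area formula gives $|S(G)|=0$.

\textbf{Step 3.} For $x\in Y\setminus G$, let $r(x)<r_0/10$ be the largest radius with $H(x,r(x))=\lambda$. Then $H(x,10r(x))\le\lambda$. By Vitali's covering lemma, there are disjoint balls $B_i=B_{r(x_i)}(x_i)$ such that the enlarged balls $5B_i$ cover $Y\setminus G$. By \eqref{e:diam},
$$|S(5B_i)|\le C\lambda^m|B_i|.$$
On the other hand,
$$\lambda^q|B_i|=\int_{B_i}H^q\le\int_{B_i\cap\{H>\lambda/2\}}H^q+\frac12\lambda^q|B_i|.$$
Summing over $i$ and using Step 2, we obtain
$$|B_\delta(0)|\le\sum_i|S(5B_i)|\le C\lambda^{m-q}\int_{\{H>\lambda/2\}}H^q$$
for all large $\lambda$, with $C$ independent of $\lambda$. This contradicts the hypothesis of the lemma. \hfill$\Box$

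\end{document}
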